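\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Var{{\rm Var}}
\def\bt{{\mathbf t}}
\def\1{{\mathbf 1}}
\def\law{\overset{\mathcal L}{\longrightarrow}}

\begin{document}

\title{Central limit theorem for additive functionals of Gaussian fields without local nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a central limit theorem for additive functionals of Gaussian fields with stationary increments, assuming only that the variance grows at a subcritical polynomial rate. No local nondeterminism, mixing or self-similarity is needed. The variance in the self-normalized limit is deterministic exactly when the increments are ergodic. For independent self-similar Gaussian processes, we show that the functional limit theorem of Nualart and Xu requires only aperiodicity and the asymptotic variance of small increments. The proof combines Gaussian integration by parts with an induction on scales.
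\end{abstract}

\section{Introduction}

Our purpose is to remove local nondeterminism from the central limit theorem for additive functionals of Gaussian processes and fields. Let $Z=\{Z_t,\ t\in\R_+^N\}$ be a measurable centered Gaussian field in $\R^d$, with independent and identically distributed components and $Z_0=0$. The basic examples are a single process, and the difference $X^{(1)}_{t_1}-X^{(2)}_{t_2}$ of two independent processes, whose local time at zero is their intersection local time.

The size of $Z_t$ will be measured by $\rho(|t|)$. Here $\rho$ is continuous and nondecreasing on $[0,\infty)$, equals $1$ on $[0,1]$, and satisfies
\begin{equation}\label{rho}
C_0^{-1}\lambda^{H_1}\le\frac{\rho(\lambda r)}{\rho(r)}\le C_0\lambda^{H_2}\quad(r,\lambda\ge1),\qquad 0<H_1\le H_2<\min\Big(1,\frac Nd\Big).
\end{equation}
The time in $[0,n]^N$ that $Z$ spends near the origin is then of order $a_n=n^N\rho(n)^{-d}$. For a function $f$ with zero integral one expects cancellation down to the order $\sqrt{a_n}$. So, for real $n\ge1$, we put
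\[
B^n_t=\frac{Z_{nt}}{\rho(n)},\qquad F_n(t)=\frac1{\sqrt{a_n}}\int_{[0,nt]}f(Z_s)\,ds,\qquad\text{where }[0,t]=\prod_{i=1}^N[0,t_i].
\]
Let $B$ be a limit of $B^n$ in the sense of finite-dimensional distributions, and let $p_\varepsilon$ be the centered Gaussian density on $\R^d$ with covariance $\varepsilon I$. Under our hypotheses the local time
\[
L(E)=\lim_{\varepsilon\to0}\int_Ep_\varepsilon(B_u)\,du
\]
exists as a limit in $L^1$ for each bounded rectangle $E\subset\R_+^N$. We write $\Lambda$ for a field which, given $B$, is centered Gaussian with covariance $L([0,s]\cap[0,t])$.

We work under either one of the following two hypotheses.

\smallskip\noindent
{\bf (A)} {\it Stationary increments}: $Z$ is defined on $\R^N$ and has stationary increments. The function $\gamma(v)=\Var(Z^1_v)$ is continuous, and
\[
C_0^{-1}\rho(|v|)^2\le\gamma(v)\le C_0\,\rho(|v|)^2\qquad\text{for }|v|\ge1.
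\]

\noindent
{\bf (B)} {\it Independent self-similar processes}: $Z_t=\sum_{i=1}^NX^{(i)}_{t_i}$, where the $X^{(i)}$ are independent $H$-self-similar centered Gaussian processes with i.i.d.\ components, and $0<H<\min(1,N/d)$. A component $X$ of $X^{(i)}$ satisfies
\[
\Var(X_{1+h}-X_1)\sim\alpha_ih^{2H}\quad\text{as }h\downarrow0,\qquad\alpha_i>0,
\]
and $X_s$, $X_t$ are not proportional for $0<s<t$. In this case we set $H_1=H_2=H$, $\rho(r)=\max(1,r)^H$ and $\gamma(v)=\sum_i\alpha_i|v_i|^{2H}$.

\smallskip
Under {\bf (A)} we have $\gamma(v)=\int|e^{\iota\theta\cdot v}-1|^2\nu(d\theta)$, where $\iota=\sqrt{-1}$ and the spectral measure $\nu$ is a symmetric measure on $\R^N\setminus\{0\}$. There is no quadratic term, because $H_2<1$. The last condition in {\bf (B)} only says that the stationary process $e^{-Hu}X_{e^u}$ is not periodic. Here are some examples.

\smallskip\noindent
(i) {\it Regularly varying variance}. Take any process with stationary increments whose variance is continuous and regularly varying at infinity with index $2H\in(0,2)$. It satisfies {\bf (A)} if $Hd<1$. With $\rho\sim\sqrt\gamma$, the limit $B$ is a fractional Brownian motion (fBm). The difference of two independent copies satisfies {\bf (A)} if $Hd<2$.

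\noindent
(ii) {\it Singular spectra}. Let $N=1$ and $Hd<1$. For any nonzero finite symmetric measure $\nu_0$ on $\{1\le|\theta|\le2\}$, Hypothesis {\bf (A)} holds with
\[
\gamma(v)=\sum_{k\ge0}4^{kH}\int|e^{\iota2^{-k}\theta v}-1|^2\,\nu_0(d\theta).
\]
The paths are analytic, so any piece determines the whole path. If $\nu_0$ is singular, there is no moving average representation. If $\nu_0=\delta_1+\delta_{-1}$, we get a Gaussian Weierstrass series, with only $2d$ random variables per scale.

\noindent
(iii) {\it Self-similar processes that repeat themselves}. Let $X_t=t^H(Y_{\log t}+Y'_{\log t})$, where $Y$ and $Y'$ are independent and stationary, $Y$ has spectral measure $\sum_{k\neq0}|k|^{-1-2H}\delta_{2\pi k}$, and $Y'$ has covariance $e^{-u^2}$. Hypothesis {\bf (B)} allows this process, although the correlation of $X_{1+h}-X_1$ and $X_{e(1+h)}-X_e$ tends to $1$ as $h\to0$.

\smallskip
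Write $\widehat f(\xi)=\int e^{-\iota\xi\cdot x}f(x)\,dx$. We consider real integrable functions $f$ such that
\begin{equation}\label{f}
\widehat f(\xi)=O(|\xi|^\kappa)\quad\text{as }\xi\to0,\qquad\text{for some }\kappa>\frac12\Big(\frac N{H_1}-d\Big).
\end{equation}
When $H_1>N/(d+2)$, it suffices that $\int f=0$ and $\int|x||f(x)|\,dx<\infty$. Set
\[
\sigma_f^2=\frac1{(2\pi)^d}\int_{\R^d}\int_{\R^N}|\widehat f(\xi)|^2e^{-\frac12|\xi|^2\gamma(v)}\,dv\,d\xi .
\]
Our main results are the next two theorems.

\begin{theorem}\label{thmA}
Assume {\bf (A)}. Let $f$ be bounded and integrable, and satisfy \eqref{f}. There is a random variable $V_f\ge0$, with $\E V_f=\sigma_f^2<\infty$, for which the following statements hold.

\smallskip\noindent
{\rm (i)} For every bounded $\varphi\ge0$ with $\int\varphi=1$,
\[
\frac{\int_{[0,n]^N}f(Z_t)\,dt}{\big(\int_{[0,n]^N}\varphi(Z_t)\,dt\big)^{1/2}}\ \law\ \sqrt{V_f}\;\mathcal N\qquad\text{as }n\to\infty,
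\]
where $\mathcal N$ is standard normal and independent of $V_f$. The denominator is positive with probability tending to one.

\smallskip\noindent
{\rm (ii)} Along any sequence $n\to\infty$ for which $B^n$ has a limit $B$, the finite-dimensional distributions of $(B^n,F_n)$ converge to those of $(B,\sqrt{V_f}\,\Lambda)$, with $V_f$ independent of $(B,\Lambda)$. The convergence of $F_n$ takes place in $C(\R_+^N)$ if, in addition,
\begin{equation}\label{decay}
\widehat f(\xi)=O(|\xi|^{-\kappa'})\quad\text{as }|\xi|\to\infty,\qquad\text{for some }\kappa'>d.
\end{equation}

\noindent
{\rm (iii)} For $f\ne0$, the variable $V_f$ is constant if and only if $\nu$ has no atoms, that is, if and only if the increments of $Z$ are ergodic.
\end{theorem}

\begin{theorem}\label{thmB}
Assume {\bf (B)}, so that $B$ has the law of $Z$. Let $f$ be integrable and satisfy \eqref{f}. Then
\[
n^{\frac{Hd-N}2}\int_{[0,nt]}f\Big(\sum_{i=1}^NX^{(i)}_{s_i}\Big)\,ds\ \law\ \sigma_f\,\Lambda(t)
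\]
in $C(\R_+^N)$, jointly with the finite-dimensional distributions of $B^n$, and
\[
\sigma_f^2=\prod_{i=1}^N\bigg(2\Big(\frac2{\alpha_i}\Big)^{\frac1{2H}}\Gamma\Big(1+\frac1{2H}\Big)\bigg)\cdot\frac1{(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2|\xi|^{-\frac NH}\,d\xi .
\]
\end{theorem}

Nualart and Xu \cite{nx} proved the conclusion of Theorem \ref{thmB} for two identically distributed processes and $\frac2{d+2}<H<\frac2d$. Their functions satisfy \eqref{f} with $\kappa=\min(1,\frac2H-d)$. Besides the variance asymptotics in {\bf (B)}, they assumed that distant increments decorrelate, and that for every $k$
\begin{equation}\label{lnd}
\Var\Big(\sum_{j=1}^kx_j(X_{t_j}-X_{t_{j-1}})\Big)\ge c_k\sum_{j=1}^kx_j^2(t_j-t_{j-1})^{2H},\qquad0=t_0<\dots<t_k .
\end{equation}
They also proposed the statement for $N$ processes under the same hypotheses. Theorem \ref{thmB} drops the decorrelation and replaces \eqref{lnd} by aperiodicity. Example (iii) violates both of the discarded assumptions. Theorem \ref{thmA} also dispenses with self-similarity, and in part (i) even with the existence of a scaling limit.

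For Brownian motion, results of this type are classical; see \cite{psv} for one path and \cite{wy} for two. The fBm was treated by the method of moments in \cite{hnx}, and two independent fBms in \cite{nx2}. Jaramillo, Nourdin, Nualart and Peccati \cite{jnnp} used the Clark--Ocone formula to cover all Hurst parameters in dimension one. Hong, Liu and Xu \cite{hlx} extended their results to self-similar Gaussian processes with strong local nondeterminism and decorrelating increments. For sums of linear processes see \cite{jeg,wp}. To our knowledge, all earlier theorems for non-Markov Gaussian processes rely on a version of Berman's local nondeterminism \cite{be2} or on independent innovations. We do not treat the case $\sigma_f=\infty$, studied in \cite{jnnp,hlx}, nor the critical dimension $Hd=N$, studied in \cite{sxy}.

The idea of the proof is to write $f={\rm div}\,g$ and to integrate $f(Z_t)$ by parts along a Cameron--Martin direction of small norm, which translates the path near time $t$ by one unit. This shift may also move distant parts of the path, and we only know that it moves them little on average. That turns out to be enough, because of a four-point estimate, Proposition \ref{pair}, which is the main new ingredient. It says that a fourth moment is carried by two pairs of nearby times. Without \eqref{lnd}, four values of $Z$ can be almost linearly dependent. We show, by counting scale by scale, that this is rare.

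Identifying a mixed normal law through a differential equation for its characteristic function is a method from \cite{no,nn}; see also \cite{nnp}. Our induction on scales is modeled on Fourier decoupling \cite{bd}. Its geometric input is that two points of a circle which are not antipodal are determined by their sum, as in Zygmund's $L^4$ estimate \cite{zy}. The second moment computations for local times follow Berman \cite{be1}.

Section 2 collects estimates involving two times. Section 3 deals with fourth moments, and Section 4 contains the proofs of both theorems. The letters $c$, $C$ and the exponent $\delta$ denote positive constants whose values may vary. We write $|E|$ for Lebesgue measure.

\section{Preliminaries}

We represent the field as $Z_t=(W^1(z_t),\dots,W^d(z_t))$, where the $W^j$ are independent isonormal processes on a real Hilbert space $\mathfrak H$ and $z_t\in\mathfrak H$. For $y\in\mathfrak H^d$ we put $W(y)=\sum_jW^j(y^j)$, so that $\E e^{\iota W(y)}=e^{-\|y\|^2/2}$. For $\xi\in\R^d$ we put $\xi z_t=(\xi^1z_t,\dots,\xi^dz_t)$.

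Under {\bf (A)}, $\mathfrak H$ is the space of $h\in L^2(\nu)$ with $h(-\theta)=\overline{h(\theta)}$, and $z_t=e^{\iota\theta\cdot t}-1$. Since $\sqrt\gamma$ is subadditive, $\gamma(v)\le C\rho(|v|)^2$ for all $v$. Averaging over $|v|\le r$ gives
\begin{equation}\label{spec}
\int\min(1,r^2|\theta|^2)\,\nu(d\theta)\le C\rho(r)^2,\qquad r\ge1 .
\end{equation}
Under {\bf (A)}, the constants in Sections 2 and 3 depend on the field only through $N,d,C_0,H_1,H_2$.

Under {\bf (B)}, let $X$ be a component of $X^{(i)}$, and let $\nu_i$ be the finite spectral measure of the stationary process $Y_u=e^{-Hu}X_{e^u}$. We have $\Var(Y_u-Y_0)\sim\alpha_i|u|^{2H}$ as $u\to0$. By Pitman's Tauberian theorem \cite[Theorem 8.1.10]{bgt}, this implies
\begin{equation}\label{pit}
\nu_i(|\theta|>\lambda)\sim c_i\lambda^{-2H}\quad\text{as }\lambda\to\infty,\qquad c_i>0 .
\end{equation}
We take $z_t=\bigoplus_iz^i_{t_i}$, where $z^i_u=u^He^{\iota\theta\log u}\in L^2(\nu_i)$. The function $\gamma$ in {\bf (B)} is the variance of a sum of independent fBms. That field satisfies {\bf (A)}, and its spectral measure has no atoms.

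\begin{lemma}\label{span}
Assume {\bf (A)}. There is $K_0>1$ such that, for $D\ge1$, the restriction of $\nu$ to $\{1/(K_0D)<|\theta|\le1/D\}$, normalized to a probability measure $\mu_D$, satisfies
\begin{equation}\label{mu}
\nu\ge c\rho(D)^2\mu_D,\qquad\int(\theta\cdot v)^2\mu_D(d\theta)\ge c\,|v|^2/D^2\quad(v\in\R^N).
\end{equation}
Moreover, let $t_1,t_2,t_3$ have diameter $D$ and mutual distances at least $\max(1,\tau D)$. Then
\begin{equation}\label{tri}
\Big\|\sum_{j=1}^3\lambda_jz_{t_j}\Big\|\ge c_\tau\,\rho(D)\,|\lambda|\qquad\text{whenever }\lambda_1+\lambda_2+\lambda_3=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be a unit vector and $D'=\sqrt{K_0}D$. By \eqref{spec}, the frequencies outside the annulus contribute to $\gamma(D'e)$ at most
\[
C\rho(D)^2+CK_0^{-1}\rho(K_0D)^2\le C(K_0^{-H_1}+K_0^{H_2-1})\rho(D')^2 .
\]
Fix $K_0$ so that this is at most $\gamma(D'e)/2$. Then the integral of $(\theta\cdot e)^2$ over the annulus is at least $c\rho(D)^2/D^2$. Hence the mass of the annulus is at least $c\rho(D)^2$, and by \eqref{spec} it is at most $C\rho(D)^2$. This proves \eqref{mu}.

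After relabeling and scaling, we may take $\lambda=(p,1-p,-1)$ with $0\le p\le\frac12$. The numbers $\omega_j=e^{\iota\theta\cdot t_j}$ satisfy
\[
|p\omega_1+(1-p)\omega_2-\omega_3|\ge1-\big(1-p(1-p)|\omega_1-\omega_2|^2\big)^{1/2}\ge\frac p4|\omega_1-\omega_2|^2 .
\]
For $|\theta|\le1/D$ we have $|\omega_1-\omega_2|\ge\frac12|\theta\cdot(t_1-t_2)|$. So \eqref{mu} and Jensen's inequality bound the norm in \eqref{tri} from below by $c_\tau p\rho(D)$. This norm is also at least $\|z_{t_2}-z_{t_3}\|-p\|z_{t_1}-z_{t_2}\|\ge(c_\tau-Cp)\rho(D)$. Together the two bounds give \eqref{tri}.
\end{proof}

A {\it block} is a rectangle $\Omega=\prod_i[b_i,Ab_i]$ with $b_i>0$ and $A>1$. Its size is $m=\max_ib_i$. Until the end of Section 3 we fix a block with $m\ge1$. Constants may depend on $A$, but not on the $b_i$. On $\Omega$ the norm $\|z_t\|$ is comparable to $\rho(m)$.

A {\it cell of mesh} $\eta$ is a Borel subset of $\Omega$ in which any two points satisfy $s_i\le(1+\eta)t_i$ for all $i$. The block is a disjoint union of at most $C_\eta$ such cells. If $s,t$ lie in one cell, then $|\,\|z_s-z_t\|^2-\gamma(s-t)|\le\beta(\eta)\gamma(s-t)$, where $\beta(\eta)\to0$ as $\eta\to0$. Under {\bf (A)} we can take $\beta=0$. When $\sum\lambda_j=0$, we have $\|\sum\lambda_jz_{t_j}\|^2=-\frac12\sum\lambda_j\lambda_k\|z_{t_j}-z_{t_k}\|^2$. Hence, for at most four points of a cell, with diameter at most $D$,
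\begin{equation}\label{comp}
\Big|\,\Big\|\sum\lambda_jz_{t_j}\Big\|^2-\Big\|\sum\lambda_jz^\gamma_{t_j}\Big\|^2\Big|\le C\beta(\eta)|\lambda|^2\rho(D)^2\qquad\text{if }\sum\lambda_j=0 .
\end{equation}
Here $z^\gamma$ represents the field with stationary increments and variance $\gamma$.

By a {\it vector of scale} $\ell$ we mean either $(z_s-z_t)/\rho(\ell)$ with $\ell=|s-t|\ge1$, or $z_t/\rho(\ell)$ with $\ell=m$, where $s,t\in\Omega$.

\begin{lemma}\label{two}
Let $s,t\in\Omega$. Then $\|z_s-z_t\|\le C\rho(|s-t|)$. If $D\ge\max(1,|s-t|)$ and $u$ is a vector of scale $\ell$, then
\begin{equation}\label{sep}
|\langle z_s-z_t,u\rangle|\le C(D/\ell)^\delta\rho(D).
\end{equation}
Under {\bf (A)} this holds for increments anywhere in $\R^N$. If $|s-t|\ge1$, then for $\xi,\zeta\in\R^d$
\begin{equation}\label{twopt}
\|\xi z_s+\zeta z_t\|^2\ge c|\xi+\zeta|^2\rho(m)^2+c|\xi|^2\rho(|s-t|)^2 .
\end{equation}
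\end{lemma}

\begin{proof}
For each $r\ge1$ there is an orthogonal projection $P_r$ such that, on $\Omega$,
\[
\|(I-P_r)z_t\|\le C\rho(r),\qquad\|P_r(z_s-z_t)\|\le C\rho(r)|s-t|/r .
\]
Under {\bf (A)}, restrict to $|\theta|\le1/r$ and use \eqref{spec}; this works on all of $\R^N$. Under {\bf (B)}, restrict the $i$-th summand to $|\theta|\le b_i/r$ if $b_i\ge r$, and delete it if $b_i<r$. The bounds then follow from \eqref{pit} and $|\partial_uz^i_u|^2=u^{2H-2}(H^2+\theta^2)$.

The choice $r=\max(1,|s-t|)$ gives the first assertion, and with it \eqref{sep} for $D\ge\ell$. For $D<\ell$ take $r=\sqrt{D\ell}$. Then
\[
|\langle z_s-z_t,u\rangle|\le C\rho(r)\frac Dr+C\rho(D)\frac{\rho(r)}{\rho(\ell)}\le C\Big[\Big(\frac Dr\Big)^{1-H_2}+\Big(\frac r\ell\Big)^{H_1}\Big]\rho(D).
\]

Inequality \eqref{twopt} says that the Gram matrix of $z_t/\rho(m)$ and $(z_s-z_t)/\rho(|s-t|)$ is bounded below. Under {\bf (A)}, this follows from \eqref{sep} if $|s-t|/m$ is small, and otherwise from \eqref{tri} for the points $0,s,t$. Under {\bf (B)}, consider $z^i_u$ and $(z^i_{u'}-z^i_u)/|u'-u|^H$ for distinct $u,u'\in[1,A]$. Their Gram matrix is continuous and nonsingular. It approaches ${\rm diag}(\|z^i_u\|^2,\alpha_i)$ uniformly as $u'-u\to0$, because
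\[
2\langle z^i_u,z^i_{u'}-z^i_u\rangle=\|z^i_{u'}\|^2-\|z^i_u\|^2-\|z^i_{u'}-z^i_u\|^2=O(|u'-u|+|u'-u|^{2H}).
\]
So it is bounded below. Rescaling to $[b_i,Ab_i]$ and summing over $i$ gives \eqref{twopt}.
\end{proof}

It follows that, for all $s,t\in\Omega$ and $|\xi|\le a$,
\begin{equation}\label{twoint}
\int_{\R^d}e^{-\frac14\|\xi z_s+\zeta z_t\|^2}d\zeta\le C_a\,\rho(m)^{-d}e^{-c|\xi|^2\rho(|s-t|)^2}.
\end{equation}
For $|s-t|<1$ this uses only $\|z_t\|\ge c\rho(m)$.

Let $\mathcal D$ be the class of real integrable functions whose Fourier transform has compact support in $\R^d\setminus\{0\}$. We always use their smooth versions.

\begin{lemma}\label{L2}
Let $f\in\mathcal D$, let $b$ be a bounded Borel function on $\Omega$, and let $t\mapsto h_t\in\mathfrak H$ be continuous with $\|h_t\|\le1$. Then
\[
\E\Big|\int_\Omega b(t)f(Z_t)\,dt\Big|^2+\E\Big|\int_\Omega b(t)f(Z_t)W^j(h_t)\,dt\Big|^2\le C_f\,\rho(m)^{-d}\int_\Omega b(t)^2dt .
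\]
\end{lemma}

\begin{proof}
We have $|\E[e^{\iota W(y)}W^j(h_s)W^j(h_t)]|\le(1+\|y\|^2)e^{-\|y\|^2/2}\le Ce^{-\|y\|^2/4}$. By Fourier inversion and \eqref{twoint}, both terms are at most $C\rho(m)^{-d}\iint|b(s)b(t)|e^{-c\rho(|s-t|)^2}ds\,dt$. The exponential is an integrable function of $s-t$.
\end{proof}

\section{Estimates of fourth moments}

\subsection{Lower bound for the variance at three times}

Given $\eta>0$, we call $S\subset\Omega$ {\it admissible} if it is a cell of mesh $\eta$, or if $b_1=\dots=b_N$ and $S$ is a union of two such cells. The next lemma fixes $\eta$.

\begin{lemma}\label{three}
There is $\eta>0$ with the following property. Let $t_1,t_2,t_3$ lie in an admissible set, and suppose that the smallest of their mutual distances is $|t_1-t_2|\ge1$. Then the vectors
\[
u_1=\frac{z_{t_1}}{\rho(m)},\qquad u_2=\frac{z_{t_2}-z_{t_1}}{\rho(|t_2-t_1|)},\qquad u_3=\frac{z_{t_3}-z_{t_1}}{\rho(|t_3-t_1|)}
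\]
satisfy $\|\sum\lambda_ju_j\|\ge c|\lambda|$ for all $\lambda\in\R^3$.
\end{lemma}

\begin{proof}
By Lemma \ref{two}, the three norms are of order one and the Gram matrix of $u_1,u_3$ is bounded below. If $|t_2-t_1|\le\tau|t_3-t_1|$, then \eqref{sep} bounds the inner products of $u_2$ with $u_1$ and $u_3$ by $C\tau^\delta$. This gives the result for a sufficiently small $\tau$, which we now fix.

Otherwise the three distances are comparable. Two of the points share a cell, so the diameter is at most $C_\tau\eta m$. For both kinds of admissible set, the three points therefore form a cell of mesh $C_\tau\eta$. For small $\eta$, the Gram matrix of $u_2,u_3$ is at least $c_\tau I$ by \eqref{tri} and \eqref{comp}. Their inner products with $u_1$ are at most $C_\tau\eta^\delta$ by \eqref{sep}. It remains to take $\eta$ small.
\end{proof}

Example (iii) shows that there is no such bound for four times. We will count the exceptions instead.

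\subsection{Induction on scales}

In this subsection all cubes are dyadic, and $r,\ell,J,K$ belong to $\{1,2,4,\dots\}$. We fix $a\ge1$, on which constants may depend.

\begin{lemma}\label{dec}
Divide a cube of side $Kr$ into cubes $q$ of side $r$. For some of these cubes choose a point $t_q\in q\cap\Omega$ and a number $x_q\ge0$. If $|\lambda|\ge1/(a\rho(r))$, then for every $\varepsilon>0$
\[
\E\Big|\sum_qx_qe^{\iota\lambda Z^1_{t_q}}\Big|^4\le C_\varepsilon K^\varepsilon\Big(\sum_qx_q^2\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $J$ be large, depending on $\varepsilon$. By Minkowski's inequality we may assume that all the $t_q$ lie in one cell, of a mesh $\eta'$ with $\beta(\eta')\le J^{-4}$. Let $M(K)$ be the best constant in place of $C_\varepsilon K^\varepsilon$ for such families. Clearly $M(K)\le K^{2N}$. We will show that
\begin{equation}\label{rec}
M(K)\le C_1M(K/J)+C_J\qquad(K\ge J),
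\end{equation}
with $C_1\ge2$ independent of $J$. Iterating \eqref{rec}, with $J^\varepsilon\ge C_1$, proves the lemma.

Normalize $\sum x_q^2=1$, and let $D$ be the diameter of the large cube. Divide it into $J^N$ cubes $P$, and let $T_P$ be the part of the sum that comes from $P$. The fourth moment is the sum of the terms $\E[T_{P_1}T_{P_2}\overline{T_{P_3}T_{P_4}}]$. Call $(P_1,\dots,P_4)$ {\it resonant} if there are chosen points $t_j\in P_j$ with
\[
\|z_{t_1}+z_{t_2}-z_{t_3}-z_{t_4}\|\le J^{-2}\rho(D).
\]
The other quadruples contribute at most $(\sum x_q)^4\exp(-cJ^{-4}K^{2H_1})\le C_J$ in total.

Consider a resonant quadruple. For $|\theta|\le1/D$ put $\omega_j=e^{\iota\theta\cdot t_j}$, $s=\omega_1+\omega_2$ and $s'=\omega_3+\omega_4$. Then $|s|,|s'|\ge1$, $\omega_1\omega_2=s/\bar s$ and $\omega_3\omega_4=s'/\bar s'$. Therefore
\[
|(\omega_3-\omega_1)(\omega_3-\omega_2)|=|(s'-s)\omega_3+s/\bar s-s'/\bar s'|\le3|s-s'| .
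\]
By \eqref{comp} and \eqref{mu}, $\int|s-s'|^2d\mu_D\le CJ^{-4}$, where $\mu_D$ is the measure associated with $\gamma$. Let $p_j$ be the center of $P_j$, and put
\[
\phi_x(\theta)=\min\big(|\theta\cdot(x-p_1)|,\,|\theta\cdot(x-p_2)|\big).
\]
Since $|t_j-p_j|\le D/J$, we find that $p_3$ belongs to the set $\mathcal X=\{x:\|\phi_x\|_{L^4(\mu_D)}\le C/J\}$. By symmetry, so does $p_4$.

Take any $2^N+1$ points of $\mathcal X$. By Chebyshev's inequality, they all satisfy $\phi_x\le C'/J$ on a set $G$ whose complement has $\mu_D$-measure at most $c/2$, with $c$ as in \eqref{mu}. Then $\int_G(\theta\cdot e)^2d\mu_D\ge c/(2D^2)$ for every unit vector $e$. So we can choose $\theta_1,\dots,\theta_N\in G$, of length at most $1/D$, each at distance at least $\sqrt{c/2}/D$ from the span of the preceding ones. There are $2^N$ ways to specify which of $p_1,p_2$ attains the minimum at each $\theta_i$. Hence two of our points, $x$ and $x'$, satisfy $|\theta_i\cdot(x-x')|\le2C'/J$ for all $i$, and so $|x-x'|\le CD/J$. Thus $\mathcal X$ is covered by $2^N$ balls of radius $CD/J$.

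It follows that each pair $(P_1,P_2)$ is resonant with at most $C_1$ pairs $(P_3,P_4)$, and conversely, with $C_1$ independent of $J$. Put $y_P=\|T_P\|_4$. By H\"older's inequality, the resonant terms contribute at most
\[
\sum_{\rm resonant}\tfrac12\big(y_{P_1}^2y_{P_2}^2+y_{P_3}^2y_{P_4}^2\big)\le C_1\Big(\sum_Py_P^2\Big)^2\le C_1M(K/J).
\]
This proves \eqref{rec}.
\end{proof}

Lemma \ref{dec} counts approximate linear relations with fixed coefficients. A second induction shows that letting the coefficients vary costs almost nothing. For an admissible set $S$, put
\[
\mathcal R_r=\Big\{\bt\in S^4:\ \Big\|\sum_{j=1}^4\lambda_jz_{t_j}\Big\|\le\rho(r)\ \text{ for some reals $\lambda_j$ with }\frac1a\le|\lambda_j|\le a\Big\}.
\]

\begin{lemma}\label{count}
Let $r\le\ell$, and let $Q_1,\dots,Q_4$ be cubes of side $\ell$, the first three at mutual distances at least $\ell$. For every Borel set $E\subset S$ and every $\varepsilon>0$,
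\[
\Big|\mathcal R_r\cap\prod_{j=1}^4(E\cap Q_j)\Big|\le C_\varepsilon\,\ell^\varepsilon\,r^{2N}\prod_{j=1}^4|E\cap Q_j|^{1/2}.
\]
\end{lemma}

\begin{proof}
For dyadic $D\in[r,\ell]$, let $M(D)$ be the best constant in place of $C_\varepsilon\ell^\varepsilon$ when the $Q_j$ are replaced by arbitrary subcubes $P_j\subset Q_j$ of side $D$. Trivially $M(r)\le1$, and $M(2D)\le4^NM(D)$ by the Cauchy--Schwarz inequality. So it suffices to find constants $K,K'$ such that
\begin{equation}\label{rec2}
M(D)\le K^\varepsilon M(D/K)\qquad\text{for }Kr\le D\le\ell/K' .
\end{equation}

If $\mathcal R_r\cap\prod P_j$ is empty there is nothing to prove. Otherwise fix a point $\bt^0$ in it, with coefficients $\lambda^0$, and let $\bt$ be another point in it, with coefficients $\lambda$. Divide each relation by its last coefficient, so that $\lambda_4=\lambda_4^0=1$. Subtracting the two relations gives $\|y_1+y_2\|\le2a\rho(r)$, where
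\[
y_1=\sum_{j=1}^4\lambda^0_j(z_{t_j}-z_{t^0_j}),\qquad y_2=\sum_{j=1}^3(\lambda_j-\lambda_j^0)z_{t_j}.
\]
By Lemma \ref{three}, $y_2$ is a combination of three vectors of scales at least $c\ell$, with coefficients bounded by $C\|y_2\|$. So \eqref{sep} gives $|\langle y_1,y_2\rangle|\le C(D/\ell)^\delta\rho(D)\|y_2\|$. From $\|y_2\|^2=\langle y_1+y_2,y_2\rangle-\langle y_1,y_2\rangle$ we deduce that $\|y_2\|$, and hence $\|y_1\|$, is at most
\[
C\rho(r)+C(D/\ell)^\delta\rho(D)\le C\rho(D/K),
\]
provided $K'\ge K^{H_2/\delta}$. Here $C$ does not depend on $K$.

Divide each $P_j$ into cubes $q$ of side $D/K$, and choose $t_q\in q\cap S$ whenever possible. Let $\mathcal Q$ be the set of $(q_1,\dots,q_4)$ whose product meets $\mathcal R_r$, and put $y_0=\sum\lambda^0_jz_{t^0_j}$. The bound on $y_1$ shows that
\[
\Big\|\sum_{j=1}^4\lambda_j^0z_{t_{q_j}}-y_0\Big\|\le C\rho(D/K)\qquad\text{on }\mathcal Q .
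\]
The coefficients in this relation are fixed. Put $x_q=|E\cap q|^{1/2}$ and
\[
T_j=\sum_{q\subset P_j}x_q\exp\big(\iota\lambda^0_jZ^1_{t_q}/\rho(D/K)\big).
\]
Every term in the expansion of the expectation below is nonnegative. So H\"older's inequality and Lemma \ref{dec}, with $a^2$ in place of $a$, give
\[
c\sum_{\mathcal Q}\prod_jx_{q_j}\le\E\Big[e^{-\iota W^1(y_0)/\rho(D/K)}\prod_jT_j\Big]\le\prod_j\|T_j\|_4\le C_\varepsilon K^{\varepsilon/2}\prod_j|E\cap P_j|^{1/2}.
\]
Hence $M(D)\le C_\varepsilon K^{\varepsilon/2}M(D/K)$, which implies \eqref{rec2} for large $K$.
\end{proof}

\subsection{Pairing}

For $a\ge1$ and $\bt\in S^4$, let
\[
\Theta(\bt)=\int_{\{1/a\le|\xi|\le a\}^4}\exp\Big(-\frac12\Big\|\sum_{j=1}^4\xi_jz_{t_j}\Big\|^2\Big)\,d\xi_1\cdots d\xi_4 .
\]
Given $f_1,\dots,f_4\in\mathcal D$, Fourier inversion yields $|\E\prod f_j(Z_{t_j})|\le C\Theta(\bt)$ for a suitable $a$. Let $\ell(\bt)$ be the minimum of $\max(|t_i-t_j|,|t_k-t_l|)$ over the three pairings $\{i,j\},\{k,l\}$ of $\{1,2,3,4\}$. Finally, put
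\[
\mathcal E(E)=\int_E\int_E\rho(|s-t|)^{-d}\,ds\,dt .
\]

\begin{proposition}\label{pair}
Let $S$ be admissible. For $\bt\in S^4$ and $i\ne j$,
\begin{equation}\label{paired}
\Theta(\bt)\le C\rho(m)^{-d}\rho(|t_i-t_j|)^{-d}.
\end{equation}
For every Borel set $E\subset S$ and every $R\ge1$,
\begin{equation}\label{unpaired}
\int_{E^4}\Theta(\bt)\,\1_{\{\ell(\bt)\ge R\}}\,d\bt\le CR^{-H_1d/2}\rho(m)^{-d}\,\mathcal E(E).
\end{equation}
In particular, $\int_{E^4}\Theta(\bt)\,d\bt\le C\rho(m)^{-d}\mathcal E(E)$.
\end{proposition}

\begin{proof}
Integrating some of the $\xi_j$ over all of $\R^d$ bounds $\Theta$ by $C(\det G)^{-d/2}$, where $G$ is the Gram matrix of the corresponding $z_{t_j}$. So \eqref{paired} follows from \eqref{twopt}; when $|t_i-t_j|<1$ we use only one variable. The same bound holds with $\frac14$ instead of $\frac12$ in the exponent.

Let $\ell$ be dyadic. By symmetry, for \eqref{unpaired} it suffices to bound the integral over
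\[
\{\bt\in E^4:\ |t_3-t_4|\le|t_1-t_2|=\ell(\bt)\in[\ell,2\ell)\}
\]
by $C\ell^{-H_1d/2}\rho(m)^{-d}\mathcal E(E)$. For bounded $\ell$ this follows from \eqref{paired} with $(i,j)=(1,3)$. The same argument covers the region $\ell(\bt)<1$ in the last assertion. So let $\ell$ be large, let $\varepsilon=H_1d/(4N+2)<1$, and let $r$ be dyadic with $r\le\ell^\varepsilon<2r$.

\smallskip\noindent{\bf Step 1.}
For any four vectors $\xi_j$ there is a unit vector $e$ with $|e\cdot\xi_j|\ge c_d|\xi_j|$ for all $j$. Define $\mathcal R_r$ with $a/c_d$ in place of $a$. If $\bt\notin\mathcal R_r$, then $\|\sum\xi_jz_{t_j}\|\ge\rho(r)$ on the domain of integration, so
\[
\Theta(\bt)\le Ce^{-\rho(r)^2/4}\rho(m)^{-d}\rho(|t_1-t_3|)^{-d}.
\]
These points contribute at most $C\ell^{2N}e^{-\rho(r)^2/4}\rho(m)^{-d}\mathcal E(E)$, which is small enough.

\smallskip\noindent{\bf Step 2.}
Let $\bt\in\mathcal R_r$. We claim that one of $t_3,t_4$ is at distance at least $\tau\ell$ from both $t_1$ and $t_2$, where $\tau>0$ is a small constant. Otherwise each of them is within $\tau\ell$ of $t_1$ or $t_2$. They are near the same point, say $t_1$, because $\ell(\bt)\ge\ell$. By Lemma \ref{two},
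\[
\Big\|\sum\lambda_jz_{t_j}\Big\|\ge\|(\lambda_1+\lambda_3+\lambda_4)z_{t_1}+\lambda_2z_{t_2}\|-C\rho(\tau\ell)\ge(c-C\tau^{H_1})\rho(\ell)>\rho(r)
\]
for small $\tau$ and large $\ell$. This contradicts $\bt\in\mathcal R_r$.

\smallskip\noindent{\bf Step 3.}
We may thus assume that $t_1,t_2,t_3$ have mutual distances at least $\tau\ell$. Lemma \ref{three} then provides an extra factor $\rho(\ell)^{-d}$:
\[
\Theta(\bt)\le C\rho(m)^{-d}\rho(\ell)^{-d}\rho(\ell+|t_1-t_3|)^{-d}.
\]
Tile $\R^N$ by dyadic cubes whose side is a small constant multiple of $\ell$. Then Lemma \ref{count} applies to the cubes $Q_j\ni t_j$. For the quadruples of cubes that occur, $Q_2$ is within $2\ell$ of $Q_1$, and $Q_4$ is within $2\ell$ of $Q_3$. Moreover,
\[
\prod_j|E\cap Q_j|^{1/2}\le|E\cap Q_1||E\cap Q_3|+|E\cap Q_2||E\cap Q_4|,
\]
and $\rho(|s-s'|)\le C\rho(\ell+|t_1-t_3|)$ for $(s,s')$ in $Q_1\times Q_3$ or $Q_2\times Q_4$. Summing over the cubes, we obtain the bound
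\[
C\ell^\varepsilon r^{2N}\rho(\ell)^{-d}\rho(m)^{-d}\mathcal E(E)\le C\ell^{-H_1d/2}\rho(m)^{-d}\mathcal E(E).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

We first prove tightness and reduce the problem to $f\in\mathcal D$. We then establish a law of large numbers, and finally identify the limit by integration by parts. We write
\[
F_n(w)=a_n^{-1/2}\int w(t/n)f(Z_t)\,dt,\qquad F_n(E)=F_n(\1_E),
\]
and we write $F_n^f$ when $f$ varies. We will often use the consequence
\begin{equation}\label{ratio}
\rho(n)/\rho(x)\le C(n/x)^{H_2},\qquad0<x\le Cn,
\end{equation}
of \eqref{rho}.

\subsection{Tightness}

Let $\phi$ be a smooth radial function with $\1_{\{|\xi|\le1\}}\le\phi\le\1_{\{|\xi|\le2\}}$. For $j\in\mathbb Z$ define $f_j\in\mathcal D$ by $\widehat f_j(\xi)=\widehat f(\xi)(\phi(2^{-j}\xi)-\phi(2^{1-j}\xi))$, and put $f^J=\sum_{|j|\le J}f_j$. Let $p=H_2d/N<1$, and let $\Pi$ be the locally finite measure $\prod_iu_i^{-p/(2-p)}du$ on $\R^N_+$.

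\begin{proposition}\label{tight}
Let $f$ be as in Theorem \ref{thmA} or Theorem \ref{thmB}. Then, for each $t$,
\begin{equation}\label{approx}
\lim_{J\to\infty}\limsup_{n\to\infty}\|F_n^{f-f^J}(t)\|_2=0 .
\end{equation}
Under {\bf (B)}, or under {\bf (A)} and \eqref{decay}, we also have
\begin{equation}\label{L4}
\E F_n(E)^4\le C_{f,T}\,\Pi(E)^{(3-p)/2}\qquad\text{for all Borel sets }E\subset[0,T]^N,
\end{equation}
and the family $(F_n)$ is tight in $C(\R_+^N)$.
\end{proposition}

\begin{proof}
Replacing $n$ by a constant multiple, we may work in $[0,1]^N$.

\smallskip\noindent{\bf Step 1.}
Suppose that $|\widehat f|\le\1_{\{1/2\le|\xi|\le2\}}$. Tile $(0,n]^N$ by the blocks $\Omega=\prod[2^{-k_i}n,2^{1-k_i}n]$, $k_i\ge1$. Fix one, of size $m$, and put $E'=nE\cap\Omega$. Then
\[
\E\Big(\int_{E'}f(Z_t)\,dt\Big)^4\le\frac{C\,\mathcal E(E')}{\rho(m)^d}\le\frac{C|E'|^2}{\rho(m)^d\rho(|E'|^{1/N})^d}\le Ca_n^2\Big(\frac{|E'|}{n^N}\Big)^{2-p}\Big(\frac nm\Big)^{Np}\le Ca_n^2\,\Pi(E'/n)^{2-p}.
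\]
The first inequality is trivial if $m<1$. If $m\ge1$, it follows from Proposition \ref{pair} after splitting $\Omega$ into cells. The second holds because $\int_{E'}\rho(|s-t|)^{-d}ds$ is at most the integral over a ball of volume $|E'|$ centered at $t$; in this step and the next we use \eqref{ratio}. Summing over the blocks,
\[
\|F_n(E)\|_4\le C\,\Pi(E)^{(3-p)/8}\sum_\Omega\Pi(\Omega/n)^{(1-p)/8}\le C\,\Pi(E)^{(3-p)/8}.
\]

\smallskip\noindent{\bf Step 2.}
Let $M_j=\sup|\widehat f_j|$. We claim that
\begin{equation}\label{piece}
\|F_n^{f_j}(E)\|_4\le CM_j\,\omega_j\,\Pi(E)^{(3-p)/8},
\end{equation}
where $\omega_j=2^{-j(N/H_1-d)/2}$, except that $\omega_j=2^{jd}$ for $j>0$ under {\bf (A)}.

For $j\le0$, choose $r\ge1$ with $\rho(r)=2^{-j}$. Then $r\le C2^{-j/H_1}$, so $a_r\le C\omega_j^2$. The field $Z_{rt}/\rho(r)$ satisfies our hypothesis with the same constants and with the gauge $\max(1,\rho(r\,\cdot)/\rho(r))$. Its normalization at time $n/r$ is $a_n/a_r$. The Fourier transform of $f_j(\rho(r)\,\cdot)$ is bounded by $M_j\rho(r)^{-d}$. So if $n\ge r$, Step 1 gives \eqref{piece} with $a_r^{1/2}$ in place of $\omega_j$. If $n<r$, we use instead
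\[
|F_n^{f_j}(E)|\le CM_j\,a_n^{-1/2}n^N\rho(r)^{-d}|E|\le CM_j\,a_r^{1/2}|E| .
\]
For $j>0$ under {\bf (B)}, self-similarity allows the same rescaling with $r=2^{-j/H}$. For $j>0$ under {\bf (A)}, substitute $2^j\xi$ for $\xi$ in the Fourier integral. This gives $|\E\prod_{i=1}^4f_j(Z_{t_i})|\le C(2^{jd}M_j)^4\Theta(\bt)$, and the proof of Step 1 applies.

By \eqref{f}, $\sum_{j\le0}M_j\omega_j<\infty$. The sum over $j>0$ converges under {\bf (B)}, and also under \eqref{decay}. In these cases \eqref{approx} and \eqref{L4} follow. Summation is justified because the two halves of the series $f=\sum f_j$ converge uniformly, except that under {\bf (B)} the half $j>0$ converges in $L^1$, which suffices since $\E|k(Z_t)|\le C|t|^{-Hd}\|k\|_{L^1}$.

\smallskip\noindent{\bf Step 3.}
To prove \eqref{approx} under {\bf (A)} without \eqref{decay}, it remains to treat $k=f-\sum_{j\le J}f_j$. This function is bounded, $\widehat k$ vanishes on the unit ball, and $\|k\|_{L^2}\to0$ as $J\to\infty$. On a block with $m\ge1$,
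\[
|\E[k(Z_s)k(Z_t)]|\le C\rho(m)^{-d}\|k\|_{L^2}^2\,e^{-c\rho(|s-t|)^2}.
\]
For $|s-t|<1$ this is the Cauchy--Schwarz inequality. For $|s-t|\ge1$ it follows from Fourier inversion and \eqref{twopt}. By \eqref{ratio}, $|\Omega|\rho(m)^{-d}\le Ca_n|\Omega/n|^{1-p}$. Summing over the blocks gives $\|F^k_n(E)\|_2\le C\|k\|_{L^2}+Ca_n^{-1/2}\|k\|_\infty$, where the last term accounts for the blocks with $m<1$. Since $a_n\to\infty$, we obtain \eqref{approx}.

\smallskip\noindent{\bf Step 4.}
Assume \eqref{L4}. A change of each coordinate turns $\Pi$ into a multiple of Lebesgue measure. The maximum of $|F_n|$ over dyadic rectangles with sides $2^{-k_1},\dots,2^{-k_N}$ then has $L^4$ norm at most $C2^{-(1-p)\sum k_i/8}$. Up to a null set, any rectangle is a disjoint union of dyadic rectangles, at most $2^N$ of each shape. So the supremum of $|F_n|$ over rectangles with a side shorter than $\eta$ tends to $0$ in $L^4$ as $\eta\to0$, uniformly in $n$. This implies tightness.
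\end{proof}

\subsection{Law of large numbers}

For $|u-u'|\le1$ we have
\begin{equation}\label{equi}
\E|B^n_u-B^n_{u'}|^2\le C(|u-u'|+1/n)^{2H_1}.
\end{equation}
So every sequence $n\to\infty$ has a subsequence along which $B^n$ has a limit $B$, which we may take continuous. We fix such a sequence.

Under {\bf (A)}, let $\mathbf Z=(Z_s)_{s\in\mathbb Q^N}$, and let $\mathcal I$ be the $\sigma$-field of events invariant under the shifts $Z\mapsto Z_{s+\cdot}-Z_s$. Put $\Phi(\zeta,v)=\E[e^{\iota\zeta\cdot Z_v}\,|\,\mathcal I]$. By the mean ergodic theorem, this is the $L^2$ limit of the averages of
\[
Y_t=e^{\iota\zeta\cdot(Z_{t+v}-Z_t)}
\]
over cubes whose side tends to infinity. By \eqref{sep}, $(\mathbf Z,B^n)$ converges in law to a pair $(\mathbf Z,B)$ with independent entries.

Recall Wiener's lemma: for a finite measure $\mu$ on $\R^N$, the mean of $|\widehat\mu|^2$ over such cubes tends to $\sum_\theta\mu(\{\theta\})^2$. The covariance of $Y_0$ and $Y_t$ is $O(|\widehat\mu(t)|)$ with $\mu=|e^{\iota\theta\cdot v}-1|^2\nu$. Therefore
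\begin{equation}\label{erg}
\Phi(\zeta,v)=e^{-\frac12|\zeta|^2\gamma(v)}\qquad\text{if $\nu$ has no atoms.}
\end{equation}
Under {\bf (B)} we let $\mathbf Z$ be a constant, and we define $\Phi$ by the formula in \eqref{erg}.

A {\it step function} $w$ is a finite linear combination of indicators of compact rectangles in $(0,\infty)^N$. Given $w$, choose a cube $[b,Ab]^N$ containing its support in the interior, and let $\Omega_n$ be the block $[nb,Anb]^N$. Put
\[
L_{n,\varepsilon}(w)=\int w(u)p_\varepsilon(B^n_u)\,du .
\]
By \eqref{equi}, this integral is approximated in $L^2$ by Riemann sums, uniformly for large $n$. So it converges in law, jointly with $B^n$, to the same integral for $B$.

\begin{proposition}\label{lln}
Let $w$ be a step function, and let $\varphi$ be a complex integrable function such that $\widehat\varphi$ has compact support. For all $\zeta\in\R^d$ and $v\in\R^N$,
\[
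\lim_{\varepsilon\to0}\limsup_{n\to\infty}\E\Big|\frac1{a_n}\int w(t/n)\varphi(Z_t)Y_t\,dt-\widehat\varphi(0)\,\Phi(\zeta,v)\,L_{n,\varepsilon}(w)\Big|=0 .
\]
\end{proposition}

\begin{proof}
Write $\widehat\varphi(\xi)=\widehat\varphi(\xi)e^{-\varepsilon\rho(n)^2|\xi|^2/2}+k(\xi)$, so that $|k(\xi)|\le C\min(1,\varepsilon\rho(n)^2|\xi|^2)$. Since $\|z_{t+v}-z_t\|$ is bounded, $|\E[e^{\iota W(y)}Y_s\overline{Y_t}]|\le Ce^{-\|y\|^2/4}$ for all $y$. By \eqref{twoint} and \eqref{ratio}, the contribution of $k$ has second moment at most
\[
\frac C{a_n^2\rho(n)^d}\int_{\Omega_n^2}\int|k(\xi)|e^{-c|\xi|^2\rho(|s-t|)^2}d\xi\,ds\,dt\le C\int_{|u|\le C}|u|^{-H_2d}\min(1,\varepsilon|u|^{-2H_2})\,du .
\]
This tends to $0$ with $\varepsilon$.

In the other term substitute $\xi/\rho(n)$ for $\xi$. As $n\to\infty$, that term differs from
\[
\widehat\varphi(0)\int w(u)p_\varepsilon(B^n_u)Y_{nu}\,du
\]
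by a quantity tending uniformly to $0$. By \eqref{equi}, $p_\varepsilon(B^n_u)$ is nearly constant in $L^2$ on small cubes $Q$. So it suffices to know that the average of $Y$ over $nQ$ tends to $\Phi(\zeta,v)$ in $L^2$. Under {\bf (A)} this is the ergodic theorem. Under {\bf (B)}, divide $nQ$ into cubes of a fixed side $T$, up to a negligible boundary layer. Uniformly over these cubes, the covariances of the increments converge to those of the field $z^\gamma$, by \eqref{comp}. We let $n\to\infty$, then $T\to\infty$, and apply \eqref{erg} to that field.
\end{proof}

Taking $\zeta=0$ and $\widehat\varphi(0)=1$, we see that $\int w(u)p_\varepsilon(B_u)\,du$ is Cauchy in $L^1$ as $\varepsilon\to0$. We call its limit $L(w)$. By \eqref{ratio}, the density of $B^n_u$ is at most $C|u|^{-H_2d}$ for $1/n\le|u|\le C$, and this bound is locally integrable. Hence $L(E)$ also exists for rectangles that meet the coordinate hyperplanes. The same bound gives, for bounded integrable $\varphi$ and $E\subset[0,1]^N$,
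\[
\limsup_{n\to\infty}\frac1{a_n}\,\E\int_{nE}|\varphi(Z_t)|\,dt\le C\|\varphi\|_{L^1}\int_E|u|^{-H_2d}du .
\]
Functions with compactly supported Fourier transform are dense in $L^1$. So for all such $\varphi$,
\begin{equation}\label{first}
\lim_{\eta\to0}\limsup_{\varepsilon\to0}\limsup_{n\to\infty}\E\Big|\frac1{a_n}\int_{[0,n]^N}\varphi(Z_t)\,dt-\widehat\varphi(0)L_{n,\varepsilon}(\1_{[\eta,1]^N})\Big|=0 .
\end{equation}

\subsection{Integration by parts}

We first construct the directions in which the path will be shifted.

\begin{lemma}\label{dir}
Let $R\ge1$ and $\tau\in(0,1)$. For large $n$ there are vectors $h_t\in\mathfrak H$, depending continuously on $t\in\Omega_n$, such that $\|h_t\|\le\tau$ and $\psi(t,s)=\langle h_t,z_s\rangle$ satisfies
\[
\sup_{\Omega_n^2}|\psi|\le C,\qquad\frac1{n^{2N}}\int_{\Omega_n^2}|\psi|\le\tau,\qquad\sup_{|v|\le R}\frac1{n^N}\int_{\Omega_n}|\psi(t,t+v)-1|\,dt\le\tau .
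\]
The constant $C$ does not depend on $R$ or $\tau$.
\end{lemma}

\begin{proof}
Under {\bf (A)}, let $\mu=k^{-1}\sum_{j=1}^k\mu_{D_j}$, where $D_j=kK_0^j$. These measures live on disjoint annuli. Take $h_t=e^{\iota\theta\cdot t}\,d\mu/d\nu$. Then $\|h_t\|^2\le C/k$ by \eqref{mu}, and
\[
\psi(t,s)=\widehat\mu(t-s)-\widehat\mu(t).
\]
We have $|\widehat\mu(v)-1|\le|v|/k$. The atoms of $\mu$ have mass at most $1/k$, so by Wiener's lemma the mean of $|\widehat\mu|^2$ over large cubes is at most $2/k$. It suffices to take $k$ large.

Under {\bf (B)}, let $\mu$ be the normalized restriction of $\nu_1$ to $\{|\theta|>n/D\}$. Take $h_t=t_1^{-H}e^{\iota\theta\log t_1}\,d\mu/d\nu_1$ in the first summand of $\mathfrak H$. Then $\|h_t\|\le CD^{-H}$ by \eqref{pit}, and
\[
\psi(t,s)=(s_1/t_1)^H\,\widehat\mu(\log(s_1/t_1)).
\]
Again by \eqref{pit}, the law of $D\theta/n$ under $\mu$ converges, as $n\to\infty$, to a symmetric Pareto law that does not depend on $D$. For $|s-t|\le R$ we have $\log(s_1/t_1)=O(R/n)$, so the third bound holds if $D$ is large. The Pareto law has no atoms, so $\sup_x\mu([x,x+1])\to0$. Comparison with a Fej\'er kernel gives $\int_{-T}^T|\widehat\mu|^2\le C_T\sup_x\mu([x,x+1])$, and the second bound follows.
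\end{proof}

For $f\in\mathcal D$ define the bounded real random variables
\begin{equation}\label{VR}
V_f^R=\frac1{(2\pi)^d}\int_{|v|\le R}\int_{\R^d}|\widehat f(\zeta)|^2\,\Phi(\zeta,v)\,d\zeta\,dv .
\end{equation}
They are functions of $\mathbf Z$, and they do not depend on the chosen sequence $n$.

\begin{proposition}\label{clt}
Let $f\in\mathcal D$. As $R\to\infty$, $V_f^R$ converges in $L^1$ to a variable $V_f\ge0$ with $\E V_f=\sigma_f^2$. For every step function $w$,
\[
(\mathbf Z,B^n,F_n(w))\ \law\ \Big(\mathbf Z,B,\sqrt{V_f\,L(w^2)}\;\mathcal N\Big)
\]
in the sense of finite-dimensional distributions, where $\mathcal N$ is standard normal and independent of $(\mathbf Z,B)$.
\end{proposition}

\begin{proof}
We may assume $\int w^2>0$, so that $\E L(w^2)>0$. By Lemma \ref{L2}, $F_n(w)$ is bounded in $L^2$. Let $(\mathbf Z,B,F)$ be a subsequential limit of the triple. Since the law of $\mathbf Z$ is fixed, the convergence holds jointly with any measurable function of $\mathbf Z$. It also holds jointly with $L_{n,\varepsilon}(w^2)$.

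Let $g=\nabla\Delta^{-1}f$. Then ${\rm div}\,g=f$, and the components of $g$ and $\nabla f$ belong to $\mathcal D$. For a bounded deterministic kernel $\chi$, put
\[
\Gamma_n(\chi)=\frac1{a_n}\iint w(t/n)w(s/n)\,g(Z_t)\cdot\nabla f(Z_s)\,\chi(t,s)\,ds\,dt,\qquad\Gamma_n^R=\Gamma_n(\1_{\{|s-t|\le R\}}).
\]

\smallskip\noindent{\bf Step 1.} {\it Distant times.}
Suppose that $|\chi|\le C$ and that $\chi$ vanishes for $|s-t|\le R$, where $R\ge1$. We claim that
\begin{equation}\label{far}
\|\Gamma_n(\chi)\|_2\le CR^{-\delta}+CR^N\Big(\frac1{n^{2N}}\int_{\Omega_n^2}|\chi|\Big)^\delta .
\end{equation}
Split $\Omega_n$ into a bounded number of cells. It suffices to treat the part of the integral over a product $U\times U'$ of two cells. The set $S=U\cup U'$ is admissible, and the second moment of this part is at most
\[
Ca_n^{-2}\int_{S^4}\Theta(\bt)\,|\chi(t_1,t_2)|\,d\bt .
\]
By \eqref{ratio}, $\mathcal E(S)\le Ca_n^2\rho(n)^d$. So the region $\ell(\bt)\ge R$ contributes at most $CR^{-H_1d/2}$, by \eqref{unpaired}. If $\ell(\bt)<R<|t_1-t_2|$, then both $t_3$ and $t_4$ are within $R$ of $\{t_1,t_2\}$. By \eqref{paired} and \eqref{ratio}, this region contributes at most
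\[
CR^{2N}\int_{[b,Ab]^{2N}}|u-u'|^{-H_2d}|\chi(nu,nu')|\,du\,du' .
\]
H\"older's inequality now gives \eqref{far}.

\smallskip\noindent{\bf Step 2.} {\it Nearby times.}
On $\Omega_n$ we have
\begin{equation}\label{L1}
\E|g(Z_t)\cdot\nabla f(Z_s)|\le C\rho(n)^{-d}.
\end{equation}
So in $\Gamma_n^R$ we may replace $w(s/n)$ by $w(t/n)$, with an error that tends to $0$ in $L^1$. Put $s=t+v$ and write
\[
g(Z_t)\cdot\nabla f(Z_{t+v})=\frac1{(2\pi)^d}\int\widehat f(\zeta)\,\varphi_\zeta(Z_t)\,e^{\iota\zeta\cdot(Z_{t+v}-Z_t)}\,d\zeta,\qquad\varphi_\zeta(x)=\iota\zeta\cdot g(x)\,e^{\iota\zeta\cdot x}.
\]
Here $\widehat{\varphi_\zeta}(0)=-\overline{\widehat f(\zeta)}$. Proposition \ref{lln} and bounded convergence in $(\zeta,v)$ give
\begin{equation}\label{near}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\E\big|\Gamma_n^R+V_f^RL_{n,\varepsilon}(w^2)\big|=0 .
\end{equation}
Now apply \eqref{far} to $\chi=\1_{\{R<|s-t|\le R'\}}$. By \eqref{near} and the independence of $\mathbf Z$ and $B$,
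\[
\E|V_f^{R'}-V_f^R|\cdot\E L(w^2)\le CR^{-\delta}.
\]
Hence $V_f^R$ has a limit $V_f$ in $L^1$, and $\E V_f=\sigma_f^2$ by \eqref{VR}.

\smallskip\noindent{\bf Step 3.} {\it The integration by parts formula.}
Let $W(y_n)$ be a fixed finite linear combination of coordinates of $\mathbf Z$ and $B^n$. The norms $\|y_n\|$ are bounded. For $\lambda\in\R$ put $\Psi_n=\exp(\iota\lambda F_n(w)+\iota W(y_n))$. Take $h_t$ and $\psi$ from Lemma \ref{dir}. Gaussian integration by parts in $W^j$, in the direction $h_t$, gives
\begin{align*}
\E\big[\Psi_ng_j(Z_t)W^j(h_t)\big]=\E\Big[\Psi_n\Big(&\psi(t,t)\,\partial_jg_j(Z_t)+\iota\langle h_t,y^j_n\rangle\,g_j(Z_t)\\
&+\frac{\iota\lambda}{\sqrt{a_n}}\,g_j(Z_t)\int w(s/n)\,\partial_jf(Z_s)\,\psi(t,s)\,ds\Big)\Big].
\end{align*}
Multiply by $a_n^{-1/2}w(t/n)$, integrate in $t$ and sum over $j$. By Lemma \ref{L2}, the left side and the term containing $y_n$ are $O(\tau)$. By the same lemma, replacing $\psi(t,t)$ by $1$ costs $O(\sqrt\tau)$. Thus, for large $n$,
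\[
\big|\E\big[\Psi_n\big(F_n(w)+\iota\lambda\Gamma_n(\psi)\big)\big]\big|\le C\sqrt\tau .
\]
Using \eqref{L1} for $|s-t|\le R$ and \eqref{far} for $|s-t|>R$, we get
\[
\E|\Gamma_n(\psi)-\Gamma_n^R|\le C\big(R^N\tau+R^N\tau^\delta+R^{-\delta}\big).
\]
Since $\tau$ is arbitrary,
\begin{equation}\label{stein}
\limsup_{n\to\infty}\big|\E\big[\Psi_n\big(F_n(w)+\iota\lambda\Gamma_n^R\big)\big]\big|\le CR^{-\delta}.
\end{equation}

\smallskip\noindent{\bf Step 4.} {\it The limit.}
Insert \eqref{near} into \eqref{stein}, and let $n\to\infty$, $\varepsilon\to0$ and $R\to\infty$, in this order. We obtain
\[
\E\big[e^{\iota G}e^{\iota\lambda F}\big(F-\iota\lambda V_fL(w^2)\big)\big]=0
\]
for every finite linear combination $G$ of coordinates of $(\mathbf Z,B)$. Let $\phi$ be the characteristic function of the conditional law of $F$ given $(\mathbf Z,B)$. It is almost surely of class $C^1$, and the last identity says that $\phi'(\lambda)=-\lambda V_fL(w^2)\phi(\lambda)$. This holds almost surely for all rational $\lambda$, hence for all $\lambda$. Therefore
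\[
\phi(\lambda)=\exp\big(-\tfrac12\lambda^2V_fL(w^2)\big),
\]
which identifies the limit. It also shows that $V_fL(w^2)\ge0$, and so $V_f\ge0$ by independence.
\end{proof}

\subsection{End of the proof}

\noindent{\bf Proof of Theorem \ref{thmA} (ii) and Theorem \ref{thmB}.}
First let $f\in\mathcal D$. The part of $[0,t]$ within distance $\eta$ of the coordinate hyperplanes contributes negligibly to $L$ as $\eta\to0$. By \eqref{L4} the same is true of $F_n(t)$, uniformly in $n$. So Proposition \ref{clt} and the Cram\'er--Wold device give the convergence of the finite-dimensional distributions.

For general $f$, note that $\int e^{-|\xi|^2\gamma(v)/2}dv$ is at most $C(1+|\xi|^{-N/H_1})$ under {\bf (A)}, where also $f\in L^2$. Under {\bf (B)} it equals $|\xi|^{-N/H}$ times the product displayed in Theorem \ref{thmB}, and $N/H>d$. By \eqref{f}, in both cases $\sigma_f<\infty$ and $\sigma_{f-f^J}\to0$.

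For $k,k'\in\mathcal D$, the variable $V_{k+xk'}$ is almost surely a nonnegative quadratic polynomial in $x\in\mathbb Q$. Hence $(\sqrt{V_k}-\sqrt{V_{k'}})^2\le V_{k-k'}$, and the right side has mean $\sigma^2_{k-k'}$. So $\sqrt{V_{f^J}}$ converges in $L^2$, and we denote its limit by $\sqrt{V_f}$. Then $\E V_f=\sigma_f^2$, and $V_f=\sigma_f^2$ under {\bf (B)}. By \eqref{approx}, the convergence of the finite-dimensional distributions extends to $f$. Tightness was proved in Proposition \ref{tight}.\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmA} (i).}
Take a sequence along which $B^n$ converges, and put $L=L([0,1]^N)$. By part (ii) and \eqref{first},
\[
\Big(\frac1{\sqrt{a_n}}\int_{[0,n]^N}f(Z_t)\,dt,\ \frac1{a_n}\int_{[0,n]^N}\varphi(Z_t)\,dt\Big)\ \law\ \big(\sqrt{V_fL}\;\mathcal N,\ L\big).
\]
The law of $V_f$ does not depend on the sequence, so it suffices to show that $L>0$ almost surely.

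Let $\gamma_\infty(u)=\Var(B^1_u)$, $Q_r=[r,2r]^N$ and $U_r=L(Q_r)/\E L(Q_r)$. For $s,t\in Q_r$, passing to the limit in \eqref{twopt} and \eqref{rho} gives
\[
\det{\rm Cov}(B^1_s,B^1_t)\ge c\,\gamma_\infty(t)^2\,(|s-t|/r)^{2H_2}.
\]
The values of $\gamma_\infty$ on $Q_r$ are comparable and $H_2d<N$. Hence $\E U_r^2\le C$, uniformly in $r$.

Let $G$ be a finite linear combination of coordinates of $B$. By \eqref{sep}, the correlations of $G$ with the components of $B_u$ tend to $0$ as $u\to0$. So $\E[e^{\iota G}\,|\,B_u=0]\to\E e^{\iota G}$. Now $\E[e^{\iota G}U_r]$ is a weighted average of these conditional expectations over $u\in Q_r$. Therefore $U_r\to1$ weakly in $L^2$ as $r\to0$. For $r\le\frac12$ the variable $U_r$ vanishes on $\{L=0\}$, so this event has probability zero.\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmA} (iii).}
If $\nu$ has no atoms, then $V_f=\sigma_f^2$ by \eqref{erg}. Suppose that $\nu$ has an atom at $\theta_0$. Then
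\[
Z_t=Z'_t+{\rm Re}\big(G(e^{\iota\theta_0\cdot t}-1)\big),
\]
where $G$ is a nondegenerate circular Gaussian vector in $\mathbb C^d$, measurable with respect to $Z$ and independent of $Z'$. A shift multiplies $G$ by a number of modulus one. So the $\sigma$-field $\mathcal G$ generated by $G$ up to such a factor is contained in $\mathcal I$.

The variance $\gamma'(v)$ of a component of $Z'_v$ is at least $\gamma(v)-C$. Let $J_0$ be the Bessel function. By \eqref{VR} and dominated convergence, first in $R$ and then along $f^J$, we find $\E[V_f\,|\,\mathcal G]=\Upsilon(G)$, where
\[
\Upsilon(x)=\frac1{(2\pi)^d}\iint|\widehat f(\xi)|^2e^{-\frac12|\xi|^2\gamma'(v)}\,J_0\big(|\xi\cdot x|\,|e^{\iota\theta_0\cdot v}-1|\big)\,dv\,d\xi .
\]
The function $\Upsilon$ is continuous on $\mathbb C^d$ and $\Upsilon(0)>0$, while $\Upsilon(\lambda x)\to0$ as $\lambda\to\infty$ for $x\ne0$. Since $G$ has full support, $\Upsilon(G)$ is not constant. Neither, therefore, is $V_f$.\qed

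\end{document}
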